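\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sign}{sign}

\title{A divisor sieve for Brauer groups of elliptic curves}
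\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhakta, Loughran, Rydin Myerson and Nakahara showed that a suitably ramified Brauer class on an elliptic curve over $\Q$ vanishes at $O(B/(\log B)^\omega)$ of the first $B$ multiples of a rational point, for a small $\omega$ depending on the data. We obtain the exponent $1/2-o(1)$ under their hypotheses, $1-o(1)$ for sums of two squares, and $r-o(1)$ for conic bundles with $r$ non-split fibres of the kind they consider. We also allow ramification at points of higher degree, and we answer their two questions on sums of two squares.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Sums of two squares}
By Landau's theorem, the proportion of integers up to $B$ which are sums of two squares has order $(\log B)^{-1/2}$. We study the same property for the $y$-coordinates of rational points on an elliptic curve
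\begin{equation}\label{eqn:W}
E:\quad y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,\qquad a_i\in\Z.
\end{equation}
Write $E(\R)^0$ for the identity component of $E(\R)$ and $\log_j$ for the $j$-fold iterated logarithm, and put
\[
\cL(B)=\exp(\log_3B\,\log_4B)=(\log B)^{o(1)}.
\]

\begin{theorem}\label{thm:y}
Let $P\in E(\Q)$ be non-torsion. Suppose that $P\in E(\R)^0$, or that $a_1=a_3=0$. Then for some $C=C(E,P)$ we have
\[
\#\{|n|\le B: y(nP)\text{ is a sum of two rational squares}\}\ll_{E,P}\frac{B\,\cL(B)^C}{\log B}.
\]
\end{theorem}

For $P\in E(\R)^0$, Bhakta, Loughran, Rydin Myerson and Nakahara \cite[Thm.~1.1]{BLMN} proved the bound $B/(\log B)^\omega$. Their exponent is governed by the period of an elliptic divisibility sequence, and never exceeds $1/4$. Bhakta \cite{Bha26} has since extended their theorem to products of several $y$-coordinates. The hypothesis of Theorem~\ref{thm:y} cannot be dropped, by Theorem~\ref{thm:example} below.

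\subsection{Conic bundles}
For a conic bundle over $\mathbb P^1_\Q$, Serre's upper bound \cite{Ser90} for the number of soluble fibres saves $(\log B)^{1/2}$ for each non-split fibre; see \cite{LS16} for general fibrations. Over an elliptic curve, the bound of \cite[Thm.~1.2]{BLMN} uses a single non-split fibre and saves a small power of $\log B$. We show that each fibre of that kind saves a full power.

\begin{theorem}\label{thm:conic}
Let $\pi:X\to E$ be a non-singular conic bundle, and let $P\in E(\Q)\cap E(\R)^0$ be non-torsion. Suppose that there are $r$ integers $m$ for which $\pi^{-1}(mP)$ is a pair of lines conjugate over an imaginary quadratic field. Then for some $C=C(X,E,P)$ we have
\[
\#\{|n|\le B: nP\in\pi(X(\Q))\}\ll_{X,E,P}\frac{B\,\cL(B)^C}{(\log B)^r}.
\]
\end{theorem}

\subsection{Proof ingredients}
The method of \cite{BLMN}, which builds on Kowalski's elliptic sieve \cite[\S4.4]{Kow08}, is to evaluate a Dirichlet character at the denominator of $\ell P$ for primes $\ell$. A non-trivial value gives a local obstruction at $\ell P$, and this obstruction persists at $nP$ for most multiples $n$ of $\ell$. We keep this idea, but we test the composite divisors of $n$ as well. An integer with $k$ prime factors must then pass about $2^k$ tests instead of $k$.

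We compute the outcome of a test by applying Artin reciprocity to a division polynomial. This works over any number field, and uniformly in the point. The finite places contribute a periodic function of the divisor $d$. The real places contribute a sign which depends on $d\alpha \bmod 1$ for an irrational $\alpha$, as in the work of Silverman and Stephens \cite{SS06}. The distribution of $d\alpha$ over the divisors of a \emph{typical} integer is well understood \cite{KT04}, but we have to bound the exceptional integers. We show that the signs behave independently when the prime factors have very different sizes. It follows that, up to a factor $\cL(B)^C$, no more integers survive than there are primes. The inputs here are Vinogradov's estimate and a lower bound for linear forms in elliptic logarithms.

\subsection{Lower bounds and counting by height}
Question~1.4 of \cite{BLMN} asks whether some elliptic curve over $\Q$ has infinitely many rational points whose $y$-coordinate is a sum of two squares; the question is repeated in \cite{Alf25}. Question~5.2 of \cite{BLMN} asks whether the count in Theorem~\ref{thm:y} is $o(B)$ for every equation \eqref{eqn:W} and every non-torsion $P$. The answers are yes and no, respectively.

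\begin{theorem}\label{thm:example}
On the curve $y^2-4y=x^3-5x^2$ the point $P=(0,0)$ is non-torsion, and $y(nP)$ is a sum of two rational squares for every odd $n$.
\end{theorem}

For curves of rank one we can order all the points by the canonical height $\widehat h$.

\begin{theorem}\label{thm:height}
If $E(\Q)$ has rank $1$, then for some $C=C(E)$ we have
\[
\#\left\{Q\in E(\Q)\cap E(\R)^0:
\begin{array}{l}\widehat h(Q)\le H,\ y(Q)\text{ is a}\\ \text{sum of two squares}\end{array}\right\}
\ll_E\frac{H^{1/2}\cL(H)^C}{\log H}.
\]
If $a_1=a_3=0$, the condition $Q\in E(\R)^0$ can be omitted.
\end{theorem}

The saving in \cite[Thm.~1.5]{BLMN} is $(\log\log H)^{1/2+o(1)}$.

\subsection{Generalisation to Brauer groups}\label{sec:intro-Br}
All our upper bounds come from one theorem. Fix a non-torsion point $P\in E(\Q)$ and a class $b\in\Br\Q(E)$. The residue of $b$ at an algebraic point $Z$ is a character of $\Gal(\overline\Q/\Q(Z))$. For rational $Z$ we regard it as a primitive Dirichlet character. A \emph{real ramification point} of $b$ is a real algebraic point at which the residue is non-trivial on complex conjugation. We say that $Z$ has \emph{slope} $s\in\Q$ if $Z=sP$ in $E(\overline\Q)\otimes\Q$. Thus $mP$ has slope $m$, and torsion points have slope $0$.

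Let $\beta_n$ be the elliptic divisibility sequence of $P$ from \cite[Def.~3.1]{BLMN}. It satisfies $|\beta_n|=e_n/e_1$, where $e_n^2$ is the denominator of $x(nP)$. For a Dirichlet character $\chi$, let $\mu(\chi)\le\infty$ be the least degree of an abelian number field $F$ such that
\[
\chi(|\beta_\ell|)=1\quad\text{for all but finitely many primes $\ell$ that split completely in $F$.}
\]
Let $\cC$ be a connected component of $E(\R)$ which meets $\Z P$. For $s\in\Q$ we define $\delta(s)$ as follows.
\begin{enumerate}
\item[(i)] If $\cC$ contains a real ramification point of slope $s$, then $\delta(s)=1$.
\item[(ii)] If not, and $s\in\Z$, then $\delta(s)=1-1/\mu(\chi)$, where $\chi$ is the residue at $sP$.
\item[(iii)] Otherwise $\delta(s)=0$.
\end{enumerate}
Only finitely many $\delta(s)$ are non-zero.

\begin{theorem}\label{thm:Brauer}
Put $\Delta=\sum_{s\in\Q}\delta(s)$. Then for some $C=C(E,P,b)$ we have
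\[
\#\{|n|\le B: nP\in\cC,\ b(nP)=0\in\Br\Q\}\ll_{E,P,b}\frac{B\,\cL(B)^C}{(\log B)^{\Delta}}.
\]
\end{theorem}

The finitely many $n$ for which $b$ ramifies at $nP$ are always left out.

\begin{corollary}\label{cor:Brauer}
We have $\#\{|n|\le B:b(nP)=0\}\le B/(\log B)^{\omega-o(1)}$ in the following cases.
\begin{enumerate}
\item[(a)] With $\omega=1/2$, if the residue $\chi$ of $b$ at some multiple of $P$ satisfies $\chi(|\beta_\ell|)\ne1$ for infinitely many primes $\ell$.
\item[(b)] With $\omega=1-1/\nu$, if the residue of $b$ at $O$ has order $\nu$ and $P\in ME(\Q)$, for a certain $M\in\N$ depending only on $E$ and $b$.
\end{enumerate}
\end{corollary}

The main theorem of the earlier paper, \cite[Thm.~1.6]{BLMN}, assumes one of three conditions on $\chi$ and $\beta_n$. Each of them implies the hypothesis of (a), as is shown in the proof of \cite[Prop.~3.19]{BLMN}. The exponent obtained there is $1/(2\varphi(\pi))$, where $\pi$ is the period of $\beta_n$ modulo the conductor of $\chi$. Since $\beta_{\pm1}=\pm1$ we have $\pi\ge3$, so (a) at least doubles the exponent in every case. Unlike \cite{BLMN}, we do not track how the constants depend on $P$. The exponent in (b) is the one which a residue of order $\nu$ contributes over projective space \cite{LS16}.

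For norm forms we get the following improvement of \cite[Thm.~1.7]{BLMN}.

\begin{theorem}\label{thm:norm}
Suppose that the number field $K$ has a cyclic subfield with a complex place. Then Theorems~\ref{thm:y} and~\ref{thm:height} hold with ``a norm from $K$'' in place of ``a sum of two squares'', the constants now depending also on $K$.
\end{theorem}

Our results leave several things open. We do not prove density zero in a group of rank greater than one. There a positive proportion of the points are primitive, and these have no divisors to test. We make no use of ramification at points independent of $P$, or of residues with $\mu(\chi)=1$. Finally, we do not expect Theorem~\ref{thm:y} to give the true order of magnitude. However, Proposition~\ref{prop:barrier} shows that even the bound $o(B/\log B)$ meets an elliptic version of the problem of composite Mersenne numbers.

\subsection*{Outline of the paper}
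Section~\ref{sec:local} collects local facts. In \S\ref{sec:EDS} we prove the reciprocity formula, and \S\ref{sec:sieve} contains the analytic estimates. These are combined in \S\ref{sec:Brauer} to prove Theorem~\ref{thm:Brauer}. The other theorems are proved in \S\ref{sec:examples}. In \S\ref{sec:applicability} we prove Corollary~\ref{cor:Brauer} and examine the limits of the method.

\subsection{Notation and conventions}
The letters $p$ and $\ell$ denote primes, and $\omega(n)$ is the number of primes dividing $n$. We write $\e(t)=\exp(2\pi it)$, and $\|t\|$ for the distance from $t$ to $\Z$. We identify $\Q/\Z$ with the roots of unity by means of $\e$. The parameters $B$ and $H$ in the theorems are taken sufficiently large.

\section{Elliptic curves over local fields}\label{sec:local}

Let $F$ be a finite extension of $\Q_p$ with normalised valuation $v$. For $Q\in E(F)$ put
\[
v(Q)=\max\{0,-v(x(Q))/2\},\qquad v(O)=\infty,
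\]
and let $E_j(F)=\{Q:v(Q)\ge j\}$ for $j\ge1$. The parameter $\xi=-x/y$ identifies $E_1(F)$ with the formal group of \eqref{eqn:W} on the maximal ideal, and $v(Q)=v(\xi(Q))$ there \cite[Chs.~IV, VII]{Sil09}. So each $E_j(F)$ is an open subgroup of finite index in $E(F)$.

\begin{lemma}\label{lem:formal}
If $O\ne Q\in E_1(F)$, then $v(pQ)>v(Q)$, and $v(mQ)=v(Q)$ for $p\nmid m$.
\end{lemma}

\begin{proof}
Each quotient $E_j(F)/E_{j+1}(F)$ is the additive group of the residue field.
\end{proof}

At the real place we fix an isomorphism of Lie groups $t:E(\R)^0\to\R/\Z$. Then $t(Q)$ is an elliptic logarithm of $Q$ divided by a real period. David and Hirata-Kohno \cite{DHK09} proved that a non-zero linear form in fixed elliptic logarithms of algebraic points is bounded below by a fixed negative power of the height of its coefficients. We need the following special case.

\begin{proposition}[David--Hirata-Kohno]\label{prop:DHK}
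For each non-torsion $Q\in E(\Q)\cap E(\R)^0$ there is $\kappa_0\ge1$ such that $\|q\,t(Q)\|\ge(2q)^{-\kappa_0}$ for all $q\in\N$.
\end{proposition}

\section{Elliptic divisibility sequences}\label{sec:EDS}

\subsection{Basic properties}
Let $\psi_m$ be the division polynomials of \eqref{eqn:W}; see \cite[Ex.~3.7]{Sil09}. We have $x(mQ)=\phi_m(Q)/\psi_m(Q)^2$, where $\psi_m^2\in\Z[x]$ and $\phi_m\in\Z[x]$ is monic of degree $m^2$. These two polynomials remain coprime modulo every prime not dividing the discriminant. For non-torsion $Q$ and non-zero $m,n$ we also have
\begin{equation}\label{eqn:rec}
\psi_{m+n}(Q)\psi_{m-n}(Q)=\psi_m(Q)^2\psi_n(Q)^2\bigl(x(nQ)-x(mQ)\bigr).
\end{equation}
Let $F$ and $v$ be as in \S\ref{sec:local}.

\begin{lemma}\label{lem:good}
Suppose that $p$ does not divide the discriminant of \eqref{eqn:W}. Then $v(\psi_m(Q))=v(mQ)-m^2v(Q)$ for all non-torsion $Q\in E(F)$ and all $m\in\N$.
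\end{lemma}

\begin{proof}
If $v(Q)>0$, then $v(\phi_m(Q))=-2m^2v(Q)$ and $v(x(mQ))=-2v(mQ)$, which gives the formula. If $v(Q)=0$, then $\phi_m(Q)$ and $\psi_m(Q)$ are integral and one of them is a unit. Hence $v(mQ)=v(\psi_m(Q))$.
\end{proof}

\subsection{Periodicity}
The next lemma is a variant of Ward's symmetry law \cite{War48} and of \cite[Props.~3.6, 3.7]{BLMN}. Working modulo $\nu$th powers makes it uniform in the point, whatever the reduction type.

\begin{lemma}\label{lem:periodic}
For each $\nu\in\N$ there is $N\in\N$ such that $\psi_d(Q)\in F^{\times\nu}$ for all non-torsion $Q\in E(F)$ and all positive $d\equiv1\bmod N$.
\end{lemma}

\begin{proof}
Choose $c\in\N$ such that $v(\gamma-1)\ge c$ implies $\gamma\in F^{\times\nu}$, and let $M=p^c[E(F):E_1(F)]$. By Lemma~\ref{lem:formal} we have $v(MQ)\ge v(Q)+c$. If $m\equiv1\bmod M$, then $v(mQ)=v(Q)$. This follows from Lemma~\ref{lem:formal} when $Q\in E_1(F)$, and from $mQ-Q\in E_1(F)$ otherwise. So $x(mQ)/x(MQ)$ has valuation at least $2c$, and \eqref{eqn:rec} gives
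\[
\frac{\psi_{m+M}(Q)\psi_{m-M}(Q)}{\psi_m(Q)^2}\in\psi_M(Q)^2x(MQ)\,F^{\times\nu}.
\]
The class $\gamma\in F^\times/F^{\times\nu}$ on the right is independent of $m$. Let $g_j$ be the class of $\psi_{1+jM}(Q)$. Then $g_0=1$ and $g_{j+1}g_{j-1}=\gamma g_j^2$, so $g_j=g_1^j\gamma^{j(j-1)/2}$. Take $N=2\nu M$.
\end{proof}

\subsection{Signs}
The following is essentially contained in \cite{SS06}. We include the short proof.

\begin{lemma}\label{lem:sign}
Let $Q\in E(\R)$ be non-torsion and let $d\equiv1\bmod4$ be positive. If $Q\in E(\R)^0$, then $\psi_d(Q)$ has the sign of $\sin(\pi d\,t(Q))/\sin(\pi t(Q))$. Otherwise $\psi_d(Q)>0$.
\end{lemma}

\begin{proof}
The function $\psi_d$ is positive near $O$, and its zeros are simple and lie at the non-zero $d$-torsion points. So as $t$ runs over $(0,1)$ it changes sign exactly at the points $j/d$. The same holds for the quotient of sines, which has period $1$.

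If $Q\notin E(\R)^0$ and $m$ is odd, then $2Q$ lies on the unbounded component and $mQ$ on the bounded one. Thus $x(2Q)>x(mQ)$. By \eqref{eqn:rec}, the numbers $\psi_{m+2}(Q)$ and $\psi_{m-2}(Q)$ have the same sign. Now use $\psi_1=1$.
\end{proof}

\subsection{Reciprocity}\label{sec:recip}
Let $K$ be a number field and $\chi$ a character of $\Gal(\overline\Q/K)$ of finite order $\nu$. Class field theory gives characters $\chi_v$ of $K_v^\times/K_v^{\times\nu}$ whose product is trivial on $K^\times$. At an unramified prime $\fp$ we have $\chi_\fp(\gamma)=\chi(\fp)^{v_\fp(\gamma)}$, where $\chi(\fp)$ is the value at Frobenius. At a ramified real place $\chi_v$ is the sign, and at the other infinite places it is trivial.

Let $S$ be a finite set of rational primes, containing those which divide the discriminant of \eqref{eqn:W} and those above which $\chi$ ramifies. Write $\fp\nmid S$ if $\fp$ lies above no prime of $S$. For non-torsion $Q\in E(K)$ define
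\[
\sigma(Q)=\prod_{\fp\nmid S}\chi(\fp)^{v_\fp(Q)}.
\]
Let $V(Q)$ be the set of real places $v$ at which $\chi$ ramifies and for which the image $Q_v\in E(\R)$ of $Q$ lies in $E(\R)^0$.

\begin{proposition}\label{prop:recip}
There is $N\in\N$, depending only on $E,K,\chi$ and $S$, with the following properties for every non-torsion $Q\in E(K)$.
\begin{enumerate}
\item For all positive $d\equiv1\bmod N$,
\[
\sigma(dQ)=\sigma(Q)\prod_{v\in V(Q)}\sign\frac{\sin(\pi d\,t(Q_v))}{\sin(\pi t(Q_v))}.
\]
\item If $V(Q)=\emptyset$, then for positive $d$ coprime to $N$ the value $\sigma(dQ)$ depends only on $d\bmod N$.
\end{enumerate}
\end{proposition}

\begin{proof}
The product formula for $\psi_m(Q)$, together with Lemma~\ref{lem:good}, gives
\begin{equation}\label{eqn:Artin}
\sigma(mQ)=\sigma(Q)^{m^2}\prod_{v\text{ above }S\cup\{\infty\}}\chi_v(\psi_m(Q))^{-1}\qquad(m\in\N).
\end{equation}
Let $N$ be a common multiple of $4\nu$ and of the moduli given by Lemma~\ref{lem:periodic} at the places above $S$. Then (1) follows from Lemma~\ref{lem:sign}.

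For (2), suppose that $d\equiv d'\bmod N$, and choose $c>0$ with $cd\equiv1\bmod N$. Since $d$ and $d'$ are odd, $V(dQ)$ and $V(d'Q)$ are empty. Two applications of (1) give $\sigma(dQ)=\sigma(cd'dQ)=\sigma(d'Q)$.
\end{proof}

\section{Sieving by divisors}\label{sec:sieve}

Put
\[
w=\exp\bigl((\log_2B)^2\bigr),\qquad z=B^{1/(\log_2B)^2}.
\]
Let $\cM$ be the set of squarefree positive integers all of whose prime factors lie in $(w,z]$. For $n\ne0$, let $n^*$ be the largest divisor of $n$ in $\cM$. For $\cA\subset\cM$ write $\Sigma(\cA)=\sum_{m\in\cA}1/m$. We call a quantity \emph{negligible} if it is $O_A(B/(\log B)^A)$ for every $A$.

\subsection{Linear forms}

\begin{lemma}\label{lem:sieve}
Let $L_1,\dots,L_r\in\Z[n]$ be fixed primitive linear polynomials with distinct roots. For any $\cA_1,\dots,\cA_r\subset\cM$, the number of $|n|\le B$ such that $L_i(n)\neq 0$ and $L_i(n)^*\in\cA_i$ for all $i$ is, apart from a negligible term,
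\[
\ll B\prod_{i=1}^r\frac{(\log_2B)^4\,\Sigma(\cA_i)}{\log B}.
\]
\end{lemma}

\begin{proof}
If $L_i(n)^*>B^{1/(2r)}$, then $\omega(L_i(n))\ge(\log_2B)^2/(2r)$. The number of such $n$ is negligible, because $\sum_{k\le X}2^{\omega(k)}\ll X\log X$.

Now fix values $m_i=L_i(n)^*\le B^{1/(2r)}$, and let $m=m_1\cdots m_r\le B^{1/2}$. The $L_i$ have $r$ distinct roots modulo each $\ell>w$. So the $m_i$ are pairwise coprime, $n$ lies in one class modulo $m$, and $n$ avoids $r$ classes modulo each $\ell\in(w,z]$ not dividing $m$. By the upper bound sieve \cite[Thm.~2.2]{HR74}, the number of such $n$ is
\[
\ll\frac Bm\prod_{\substack{w<\ell\le z\\ \ell\nmid m}}\Bigl(1-\frac r\ell\Bigr)\ll\frac Bm\Bigl(\frac{\log w}{\log z}\Bigr)^r.
\]
Here we used $\sum_{\ell\mid m}1/\ell\le(\log B)/w\le1$. It remains to sum over the $m_i$.
\end{proof}

\subsection{Periodic conditions}

\begin{lemma}\label{lem:classes}
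Let $\cG\subset(\Z/N\Z)^\times$, and suppose that every subgroup contained in $\cG$ has index at least $\mu$. Let $\cA$ be the set of $m\in\cM$ all of whose divisors reduce into $\cG$. Then $\Sigma(\cA)\ll_N(\log B)^{1/\mu}(\log_2B)^{\varphi(N)^2}$.
\end{lemma}

\begin{proof}
Let $f=\varphi(N)$ and $m\in\cA$. Consider the subgroup $\mathcal H$ generated by the classes which contain at least $f$ prime factors of $m$. Every element of $\mathcal H$ is the class of a divisor of $m$, so $\mathcal H\subset\cG$. At most $f^2$ prime factors of $m$ lie outside $\mathcal H$. Hence
\[
\Sigma(\cA)\le\sum_{\mathcal H\subset\cG}\Bigl(1+\sum_{\ell\le z}\frac1\ell\Bigr)^{f^2}\prod_{\substack{\ell\le z\\ \ell\bmod N\in\mathcal H}}\Bigl(1+\frac1\ell\Bigr),
\]
and Mertens' theorem for progressions gives the result.
\end{proof}

\subsection{Irrational rotations}
Fix $N\in\N$, $\kappa\ge1$ and $0<\eta<1$. In this subsection the constants depend only on these three numbers. Let $\alpha$ be a real number, possibly depending on $B$, such that
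\begin{equation}\label{eqn:dioph}
\|q\alpha\|\ge(qw)^{-\kappa}\qquad\text{for all }q\in\N.
\end{equation}

\begin{lemma}\label{lem:exp}
If $a,q\in\Z$ and $0<|q|w\le X^{1/(4\kappa)}$, then
\[
\sum_{\substack{\ell\le X\\ \ell\equiv a\bmod N}}(\log\ell)\,\e(q\alpha\ell)\ll X^{1-1/(10\kappa)}.
\]
\end{lemma}

\begin{proof}
We detect the congruence with additive characters. It is then enough to bound $\sum_{\ell\le X}(\log\ell)\e(\theta\ell)$ for $\theta\in q\alpha+N^{-1}\Z$. Choose a reduced fraction $c/r$ with $1\le r\le X^{1/2}$ and $|r\theta-c|\le X^{-1/2}$. By \eqref{eqn:dioph},
\[
NX^{-1/2}\ge\|Nrq\alpha\|\ge(Nr)^{-\kappa}X^{-1/4},
\]
so $r\gg X^{1/(4\kappa)}$. Vinogradov's estimate \cite[Thm.~3.1]{Va97} bounds the sum by
\[
\ll(\log X)^4\bigl(Xr^{-1/2}+X^{4/5}+X^{1/2}r^{1/2}\bigr)\ll X^{1-1/(8\kappa)}(\log X)^4.\qedhere
\]
\end{proof}

The next result is the source of the full power of $\log B$.

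\begin{proposition}\label{prop:rotation}
Let $I\subset\R/\Z$ be an open arc of length $\eta$. Call $m\in\N$ \emph{admissible} if it has no positive divisor $d\equiv1\bmod N$ with $d\alpha\in I$. Then the set $\cA$ of admissible elements of $\cM$ satisfies $\Sigma(\cA)\le\cL(B)^{O(1)}$.
\end{proposition}

\begin{proof}
Put $f=\varphi(N)$, $D=16\kappa$, $w_j=w^{D^j}$ and $J=\lfloor\log_2B\rfloor$. Note that $w_{J+1}>z$.

\emph{Step 1: reduction to random primes.}
Sort the primes in $(w_1,w_{J+1}]$ into $2f$ families, according to their class modulo $N$ and the parity of the index $j$ with $\ell\in(w_j,w_{j+1}]$. Divisors of admissible integers are admissible, and $\prod_{w<\ell\le w_1}(1+1/\ell)\ll1$. So it suffices to bound the sum $\Sigma'$ of $1/m$ over the admissible squarefree $m$ whose prime factors lie in one family.

Fix a family. From now on all indices lie in $[1,J]$ and have the corresponding parity. Let $W_j$ be the set of primes of the family in $(w_j,w_{j+1}]$. By Mertens' theorem for progressions, $\lambda_j=\sum_{\ell\in W_j}1/\ell\asymp1$. Choose primes $\ell_j\in W_j$ independently at random, giving $\ell$ the probability $1/(\lambda_j\ell)$. For a set $\cJ$ of indices put $d_\cJ=\prod_{j\in\cJ}\ell_j$, and let $\rho(\cJ)$ be the probability that $d_\cJ$ is admissible.

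Given an admissible $m$, let $\cJ$ be the set of $j$ for which $m$ has a prime factor in $W_j$. Selecting one such factor for each $j\in\cJ$ gives an admissible divisor of $m$. Summing freely over the cofactor, we find that
\begin{equation}\label{eqn:Sigma}
\Sigma'\le\sum_\cJ\rho(\cJ)\prod_{j\in\cJ}\lambda_j\exp(\lambda_j)\le\sum_\cJ C_1^{\#\cJ}\rho(\cJ)
\end{equation}
for a constant $C_1$.

Define $k\in\N$ by $(\log_3B)^2\le2^k<2(\log_3B)^2$, so that $k\asymp\log_4B$. We shall prove that
\begin{equation}\label{eqn:claim}
\rho(\cJ)\le J^{-k}\qquad\text{whenever }\#\cJ=k.
\end{equation}
By independence, $\rho(\cJ\cup\cJ')\le\rho(\cJ)\rho(\cJ')$ for disjoint sets. So \eqref{eqn:claim} gives $\rho(\cJ)\le J^{k-\#\cJ}$ for every $\cJ$. Then \eqref{eqn:Sigma} yields
\[
\Sigma'\le J^k(1+C_1/J)^J\ll J^k\le\cL(B)^{O(1)},
\]
as required.

\emph{Step 2: a Fourier expansion.}
Let $\#\cJ=k$, and let $\cF$ be the family of non-empty $A\subset\cJ$ with $f\mid\#A$. For $A\in\cF$ we have $d_A\equiv1\bmod N$. Any subset of the first $k-f$ indices can be completed to a member of $\cF$ using the last $f$ indices, so $\#\cF\ge2^{k-f}$.

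Choose a trigonometric polynomial $g\ge0$, with mean at most $1-\eta/2$, such that $g\ge1$ outside $I$. Up to translation it depends only on $\eta$. Let $C_2\geq 1$ be a constant bounding both its degree and the sum of the absolute values of its coefficients. Then
\begin{equation}\label{eqn:Fourier}
\rho(\cJ)\le\mathbb E\prod_{A\in\cF}g(d_A\alpha)
\le\Bigl(1-\frac\eta2\Bigr)^{2^{k-f}}+C_2^{2^k}\max_{h\ne0}\Bigl|\mathbb E\,\e\Bigl(\alpha\sum_{A\in\cF}h_Ad_A\Bigr)\Bigr|,
\end{equation}
where $h=(h_A)$ runs over integer vectors with $|h_A|\le C_2$.

\emph{Step 3: the non-zero frequencies.}
Since the indices have the same parity, for each $j\in\cJ$ we have
\begin{equation}\label{eqn:lacunary}
\prod_{i\in\cJ,\ i<j}\ell_i\le w_{j-1}w_{j-3}\cdots\le w_j^{2/D},\qquad w\le w_j^{1/D}.
\end{equation}
It follows that for distinct subsets $A,A'\subset\cJ$, the larger of $d_A,d_{A'}$ is at least $w$ times the smaller. To see this, apply \eqref{eqn:lacunary} with the largest index which lies in just one of the two sets.

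Given $h\ne0$, let $j$ be the largest index belonging to some $A$ with $h_A\ne0$. Fix all the primes other than $\ell_j$. Then $\sum_A h_Ad_A=q\ell_j+q'$, where $q'$ is fixed and
\[
q=\sum_{A\ni j}h_Ad_{A\setminus\{j\}}.
\]
By the previous paragraph, the largest non-zero term of this sum exceeds all the others together. So $q\ne0$, and \eqref{eqn:lacunary} gives $|q|\le2C_2w_j^{2/D}$. Hence $|q|w\le w_j^{4/D}=w_j^{1/(4\kappa)}$, and Lemma~\ref{lem:exp} applies for all $X\ge w_j$. By partial summation,
\[
\sum_{\ell\in W_j}\frac{\e(q\alpha\ell)}\ell\ll w_j^{-1/(10\kappa)}\le w^{-1}.
\]
The maximum in \eqref{eqn:Fourier} is therefore $O(1/w)$. So for some constant $c>0$,
\[
\rho(\cJ)\le\exp\bigl(-c(\log_3B)^2\bigr)+\exp\bigl(O((\log_3B)^2)-(\log_2B)^2\bigr).
\]
Since $k\log J\ll\log_3B\log_4B$, this proves \eqref{eqn:claim}.
\end{proof}

\section{Brauer groups}\label{sec:Brauer}

In this section we prove Theorem~\ref{thm:Brauer}. Constants may depend on $E$, $P$ and $b$.

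\subsection{Specialisation}
Choose a finite set of primes $S$, containing those which divide the discriminant or the order of $b$. Let $\mathcal E$ be the smooth projective model of $E$ over $\Z[1/S]$. After enlarging $S$, we may assume that the closures in $\mathcal E$ of the closed points where $b$ ramifies are disjoint and \'etale over $\Z[1/S]$, and that $b$ extends to their complement. The residues of $b$ are then unramified outside $S$. The following standard fact extends \cite[Prop.~4.1]{BLMN} to points of any degree.

\begin{lemma}\label{lem:special}
Let $b$ ramify at $Z$ with residue $\chi$, and let $K=\Q(Z)$. Let $Q\in E(\Q)$ satisfy $b(Q)=0$, and let $\fp\nmid S$ be a prime of $K$ with $v_\fp(Q-Z)>0$. Then $\fp$ has degree one and $\chi(\fp)^{v_\fp(Q-Z)}=1$.
\end{lemma}

\begin{proof}
The closure of $Z$ is $\mathcal Z=\Spec\mathcal O_K[1/S]$. Its closed point $\fp$ lies on the section defined by $Q$, so it has residue field $\F_p$. The component of $\mathcal Z\otimes\Z_p$ through $\fp$ is therefore a section. Translating by this section shows that $Q$ meets $\mathcal Z$ at $\fp$ with multiplicity $v_\fp(Q-Z)$. No other ramification divisor passes through $\fp$. By the functoriality of residues \cite[Thm.~3.7.5]{CTS21}, the residue of $b(Q)$ at $p$ sends Frobenius to $\chi(\fp)^{v_\fp(Q-Z)}$. This residue is trivial, since $b(Q)=0$.
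\end{proof}

\subsection{Passing to divisors}
Fix $s$ with $\delta(s)>0$, and recall cases (i) and (ii) from \S\ref{sec:intro-Br}. In case (i), let $Z\in\cC$ be a real ramification point of slope $s$. In case (ii), let $Z=sP$. Let $K=\Q(Z)$, let $\chi$ be the residue at $Z$, and define $\sigma$ as in \S\ref{sec:recip}.

The group $\Z P+\Z Z\subset E(K)$ has rank one. Write it as $\Z R\oplus G$ with $G$ finite, in such a way that
\[
P\in aR+G,\qquad Z\in cR+G,\qquad a>0.
\]
Then $\gcd(a,c)=1$, and the primitive polynomial $L_s(n)=an-c$ has root $s$. In case (i) put $\tau=2\#G$. In case (ii), where $G=0$ and $R=P$, put $\tau=1$.

If $L_s(n)\ne0$, write $L_s(n)=um$, where $m$ is the largest positive divisor coprime to $\tau$. Multiplication by $m$ is bijective on $G$. So there is a unique point $Q_n$ with
\begin{equation}\label{eqn:Qn}
nP-Z=mQ_n,\qquad Q_n\in uR+G.
\end{equation}

\begin{lemma}\label{lem:divisors}
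Apart from a negligible number of exceptions, each $|n|\le B$ with $b(nP)=0$ has the following properties: $L_s(n)\ne0$, no prime power exceeding $w$ divides $u$, and
\[
\sigma(dQ_n)=\sigma(Q_n)\qquad\text{for all positive }d\mid L_s(n)^*.
\]
\end{lemma}

\begin{proof}
For $\fp\nmid S$, let $p$ be the prime below $\fp$, and let $r_\fp$ be the order of $\tau R$ modulo $\fp$. The logarithmic height of $x(j\tau R)$ is $O(j^2)$, so $O(X^3)$ primes $\fp$ have $r_\fp\le X$. Separating the terms with $r_\fp\le Y^{1/4}$ from the rest, we obtain
\[
\sum_{\fp:\ Y<p\le2Y}\frac1{pr_\fp}\ll Y^{-1/4},\qquad\text{and hence}\qquad\sum_{\fp:\ p>w/3}\frac1{pr_\fp}\ll w^{-1/4}.
\]
For each $q\in\N$ there are $O(B/q)$ integers $|n|\le B$ for which $L_s(n)$ is a non-zero multiple of $q$. So after discarding $O(Bw^{-1/4})$ values of $n$, the first two properties hold, and also
\begin{equation}\label{eqn:generic}
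pr_\fp\nmid L_s(n)\qquad\text{whenever }p>w/3.
\end{equation}

Write $Q=Q_n$ and let $d\mid L_s(n)^*$, so that $d\mid m$. We show that each $\fp\nmid S$ contributes equally to $\sigma(dQ)$ and $\sigma(Q)$. This is clear if $v_\fp(dQ)=0$, so suppose that $v_\fp(dQ)>0$. Then $v_\fp(nP-Z)>0$, and Lemma~\ref{lem:special} applies to $nP$. Moreover $r_\fp\mid du$, since $\tau Q=u\tau R$.

If $v_\fp(Q)>0$, then $r_\fp\mid u$. The prime factors of $d$ exceed $w$, so \eqref{eqn:generic} gives $p\nmid d$. Thus $v_\fp(dQ)=v_\fp(Q)$ by Lemma~\ref{lem:formal}.

If $v_\fp(Q)=0$, then the order of $Q$ modulo $\fp$ is a divisor of $d$ other than $1$. Hence $w<\#E(\F_p)\le3p$, and \eqref{eqn:generic} gives $p\nmid m/d$. Thus $v_\fp(dQ)=v_\fp(mQ)=v_\fp(nP-Z)$. By Lemma~\ref{lem:special}, both contributions equal $1$.
\end{proof}

Let $\mathcal Q_s$ be the set of points $Q_n$ arising from the non-exceptional $n$ in Lemma~\ref{lem:divisors}. For these $n$ we have $|u|\le w^{\omega(\tau)}$, and
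\begin{equation}\label{eqn:few}
\#\mathcal Q_s\ll(\log w)^{\omega(\tau)}\le\cL(B)^{O(1)}.
\end{equation}
For $Q\in\mathcal Q_s$, let $\cA(Q)$ be the set of elements of $\cM$ all of whose positive divisors $d$ satisfy $\sigma(dQ)=\sigma(Q)$.

\begin{lemma}\label{lem:AQ}
Uniformly for $Q\in\mathcal Q_s$ we have $\Sigma(\cA(Q))\le(\log B)^{1-\delta(s)}\cL(B)^{O(1)}$.
\end{lemma}

\begin{proof}
\emph{Case (i).} Write $Q=Q_n$, and let $v_0$ be the place given by the inclusion $K\subset\R$. Both $nP$ and $Z$ lie in $\cC$, and $m$ is odd. So \eqref{eqn:Qn} shows that $v_0\in V(Q)$.

Put $A=\tau a$. The point $AQ=\tau uP$ is rational, so the points $Q_v$ differ by $A$-torsion. They are distinct, because the conjugates $Z_v=nP-mQ_v$ are distinct. Thus for $v\in V(Q)$ we can write
\[
t(Q_v)\equiv\theta+c_v\bmod1,\qquad c_v\in A^{-1}\Z,
\]
with $\theta\in\R$, $c_{v_0}=0$, and $c_v\notin\Z$ for $v\ne v_0$. Let
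\[
\Phi(X)=\prod_{v\in V(Q)}\sin\pi(X+c_v).
\]
Take the modulus $N$ in Proposition~\ref{prop:recip} to be divisible by $2A$. For positive $d\equiv1\bmod N$ we have $dc_v\equiv c_v\bmod2$, and so
\[
\sigma(dQ)/\sigma(Q)=\sign\bigl(\Phi(d\theta)/\Phi(\theta)\bigr).
\]
The function $\Phi$ has period $2$. Its only zero in $(-1/A,1/A)$ is a simple zero at $0$. On one half of this interval its sign is therefore opposite to that of $\Phi(\theta)$. Put $\alpha=\theta/2$. We obtain an open arc $I$ of length $1/(2A)$ such that $\sigma(dQ)\ne\sigma(Q)$ whenever $d\equiv1\bmod N$ and $d\alpha\in I$. So every element of $\cA(Q)$ is admissible.

We have $A\theta\equiv(\tau u/2)\,t(2P)\bmod1$. Proposition~\ref{prop:DHK}, applied to $2P$, gives
\[
2A\|q\alpha\|\ge\|qA\theta\|\ge(q\tau|u|)^{-\kappa_0}\qquad(q\in\N).
\]
As $|u|\le w^{\omega(\tau)}$, condition \eqref{eqn:dioph} holds with $\kappa$ independent of $Q$ and $B$. Proposition~\ref{prop:rotation} now gives the result.

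\emph{Case (ii).} Here $Q=\pm P$, and we may take $Q=P$. If $V(P)$ were non-empty, then $\chi$ would be odd and $\Z P\subset E(\R)^0=\cC$. This would put us in case (i). So Proposition~\ref{prop:recip}(2) applies. Let $\cG$ be the set of classes $d\in(\Z/N\Z)^\times$ with $\sigma(dP)=\sigma(P)$.

For large $\ell$ we have $v_p(\ell P)=v_p(P)$ at every $p\in S$, and hence
\begin{equation}\label{eqn:beta}
\sigma(\ell P)/\sigma(P)=\chi(|\beta_\ell|).
\end{equation}
So the fixed field in $\Q(\e(1/N))$ of any subgroup contained in $\cG$ has the property in the definition of $\mu(\chi)$. The subgroup therefore has index at least $\mu(\chi)$. Now apply Lemma~\ref{lem:classes}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Brauer}}
We may assume that $\Delta>0$. For each $s$ with $\delta(s)>0$ let $\cA_s=\bigcup_{Q\in\mathcal Q_s}\cA(Q)$. By \eqref{eqn:few} and Lemma~\ref{lem:AQ},
\[
\Sigma(\cA_s)\le(\log B)^{1-\delta(s)}\cL(B)^{O(1)}.
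\]
By Lemma~\ref{lem:divisors}, all but a negligible number of the integers being counted satisfy $L_s(n)^*\in\cA_s$ for every such $s$. The $L_s$ are primitive and have distinct roots. So Lemma~\ref{lem:sieve} bounds the count by
\[
B\,\cL(B)^{O(1)}\prod_s(\log B)^{-\delta(s)},
\]
which proves the theorem.\qed

\section{Examples and applications}\label{sec:examples}

\subsection{Proof of Theorem~\ref{thm:example}}
We use a $2$-descent, as in the examples of \cite[\S3]{BN22} and \cite[Ex.~1.3]{BLMN}. The additional point is to make the line $y=0$ tangent to the curve. (Tangent lines are also used to construct Brauer classes in \cite{Alf25}.) The equation can be written as
\[
(y-2)^2=(x-1)(x^2-4x-4).
\]
We have $2P=(5,4)$ and $3P=(16/25,436/125)$, so $P$ is non-torsion by the Lutz--Nagell theorem. The function $x-1$ induces a homomorphism $E(\Q)\to\Q^\times/\Q^{\times2}$ \cite[Prop.~X.4.9]{Sil09}, which sends $P$ to $-1$. So an odd multiple $(x,y)$ of $P$ has $x=1-u^2$ with $u\in\Q^\times$, and
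\begin{equation}\label{eqn:example}
y(4-y)=x^2(u^2+4),\qquad(y-2)^2=-u^2(x^2-4x-4).
\end{equation}
We may assume that $y\ne0,4$. The first equation then gives $0<y<4$.

Let $p\equiv3\bmod4$. If $v_p(x)<0$, then $x^2-4x-4\in\Q_p^{\times2}$, and the second equation makes $-1$ a square in $\Q_p$, which is false. So $x,y\in\Z_p$, and one of $y$ and $4-y$ is a unit. Their product is a sum of two squares by \eqref{eqn:example}, so $v_p(y)$ is even. Hence $y$ is a sum of two squares.\qed

\medskip
In this example $\operatorname{div}(y)=2(P)+(-2P)-3(O)$. The algebra $(-1,y)$ has real ramification points of slopes $0$ and $-2$ on $E(\R)^0$. By Theorem~\ref{thm:Brauer}, at most $B/(\log B)^{2-o(1)}$ \emph{even} integers $|n|\le B$ give a sum of two squares.

\subsection{Proof of Theorem~\ref{thm:conic}}
Let $b$ be the class of the generic fibre. For all but finitely many $n$, the fibre over $nP$ is soluble if and only if $b(nP)=0$. At a non-split fibre the residue of $b$ is the quadratic character of the field over which the two lines are defined \cite[\S5.2]{BLMN}. So $E(\R)^0$ contains real ramification points of $r$ different slopes, and Theorem~\ref{thm:Brauer} applies with $\Delta\ge r$.\qed

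\subsection{Proof of Theorems~\ref{thm:y}, \ref{thm:height} and \ref{thm:norm}}
It is enough to prove Theorem~\ref{thm:norm}, as the other two are the case $K=\Q(i)$. Let $\chi$ be an odd Dirichlet character which cuts out a cyclic subfield of $K$, and let $b$ be the cyclic algebra $(\chi,y)$. If $y(Q)$ is a non-zero norm from $K$, then $b(Q)=0$.

Every real point at which $y$ has odd order is a real ramification point of $b$. One such point is $O$. If $a_1=a_3=0$, then all the real $2$-torsion points are of this kind, and each component of $E(\R)$ contains one. These points have slope $0$. So under either hypothesis of Theorem~\ref{thm:y} we have $\Delta\ge1$ for each component meeting $\Z P$. This gives the first bound.

For the second, write $E(\Q)=\Z P\oplus E(\Q)_{\mathrm{tors}}$. If $T$ is a torsion point and $\widehat h(nP+T)\le H$, then $|n|\ll H^{1/2}$. Let $b_T$ be the pull-back of $b$ under translation by $T$. Suppose that a component $\cC$ contains a real ramification point of $b$ which is torsion. Then $\cC-T$ contains such a point for $b_T$. Apply Theorem~\ref{thm:Brauer} to $b_T$ and $\cC-T$, whenever this component meets $\Z P$, and sum over $T$.\qed

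\section{Applicability}\label{sec:applicability}

\subsection{Proof of Corollary~\ref{cor:Brauer}}
The hypothesis of (a) says that $\mu(\chi)\ge2$, so $\Delta\ge1/2$ for each component meeting $\Z P$. In (b), if the residue at $O$ is odd we take $M=2$, and then $\delta(0)=1$. If it is even, we use the following result.

\begin{proposition}
Let $\chi$ be an even Dirichlet character of order $\nu$. There is $M\in\N$ such that, for each non-torsion $P\in ME(\Q)$, we have $\chi(|\beta_\ell|)=\chi(\ell)$ for all large $\ell$. In particular $\mu(\chi)=\nu$.
\end{proposition}

\begin{proof}
Let $S$ and $\sigma$ be as in \S\ref{sec:recip}, with $K=\Q$. Expand the identity $\psi_m^2=\phi_m/(x\circ[m])$ in the parameter $\xi$, using $x\in\xi^{-2}(1+\xi\Z[[\xi]])$. On taking square roots we get
\[
\psi_m=\pm\,[m](\xi)\,\xi^{-m^2}U_m(\xi),\qquad U_m\in1+(\xi/4)\Z[[\xi/4]],
\]
where the sign depends only on $m$. Also $[m](\xi)\in m\xi+\xi^2\Z[[\xi]]$. Let $\Gamma=E(\Q)\cap\bigcap_{p\in S}E_j(\Q_p)$ with $j$ large. For non-torsion $Q\in\Gamma$, $p\in S$, $m\in\N$ and $\ell\notin S$, it follows that
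\[
\psi_m(Q)\equiv\pm\,\xi(mQ)\xi(Q)^{-m^2},\qquad\xi(\ell Q)\equiv\ell\,\xi(Q)\pmod{\Q_p^{\times\nu}}.
\]
Put $h(Q)=\sigma(Q)\prod_{p\in S}\chi_p(\xi(Q))$. This is a height of the type introduced by Mazur and Tate \cite{MT83}. Since $\chi$ is even, $\chi_\infty$ is trivial and $\prod_{p\in S}\chi_p(-1)=1$. So \eqref{eqn:Artin} becomes $h(mQ)=h(Q)^{m^2}$.

Take $M=\nu[E(\Q):\Gamma]$. Then $P\in\nu\Gamma$, so $h(P)=h(\ell P)=1$. By the product formula for $\ell$,
\[
\sigma(\ell P)/\sigma(P)=\prod_{p\in S}\chi_p(\ell)^{-1}=\chi(\ell).
\]
The first claim now follows from \eqref{eqn:beta}. By Chebotarev's theorem, the fields $F$ in the definition of $\mu(\chi)$ are then exactly those which contain the field cut out by $\chi$.
\end{proof}

\subsection{Characters which give no saving}
It is suggested in \cite[\S\S1.5, 6]{BLMN} that the first of the three conditions in \cite[Thm.~1.6]{BLMN} should hold for all but finitely many $\chi$ of a given order. That condition implies $\mu(\chi)\ge2$, so the next result disproves the suggestion.

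\begin{proposition}
For $P=(-1,2)$ on $y^2=x(x+2)(x-3)$, infinitely many primitive quadratic characters $\chi$ have $\mu(\chi)=1$.
\end{proposition}

\begin{proof}
Here $\beta_n=\psi_n(P)$, $\beta_2=4$ and $\gcd(\beta_m,\beta_n)=|\beta_{\gcd(m,n)}|$; see \cite[Ex.~1.8, Lem.~3.5, \S6]{BLMN}. Let $m$ be odd, so that $\beta_m$ is odd. By $2$-descent, $-x(mP)$ is a square, and hence so is the integer $-\phi_m(P)$. If $p\mid\beta_m$, the equation of the curve shows that $x(mP)$ is a square in $\Q_p$. Therefore $p\equiv1\bmod4$, and $\phi_m(P)$ is a square modulo $p$.

For coprime odd $m,n$ consider the Jacobi symbol $[n,m]=\bigl(\frac{\beta_n}{|\beta_m|}\bigr)$. All the primes involved are $1\bmod4$, so $[n,m]=[m,n]=[-n,m]$. By \eqref{eqn:rec},
\[
\beta_{n+2m}\beta_n\equiv\beta_{n+m}^2\phi_m(P)\bmod\beta_m,
\]
so $[n+2m,m]=[n,m]$. The Euclidean algorithm now gives $[n,m]=[1,1]=1$.

For large primes $m$, the integers $|\beta_m|$ are pairwise coprime, and they are not squares \cite[Thm.~1.1]{ERS07}. So the fields $\Q(\sqrt{|\beta_m|})$ give infinitely many quadratic characters. Each takes the value $1$ at $|\beta_\ell|$ for all odd $\ell\ne m$.
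\end{proof}

\subsection{Prime indices}
Finally we explain what stands in the way of a larger exponent in Theorem~\ref{thm:y}.

\begin{proposition}\label{prop:barrier}
Let $P\in E(\Q)\cap E(\R)^0$ be non-torsion, with $y(P)$ a non-zero sum of two squares. Let $S$ consist of $2$, the primes dividing the discriminant, and the primes with $v_p(y(P))\ne0$. Then for a positive proportion of primes $\ell$, either $y(\ell P)$ is a sum of two squares, or its numerator or its denominator has two distinct prime factors outside $S$.
\end{proposition}

\begin{proof}
Define $\sigma$ using the character of $\Q(i)$, so that $\sigma(P)=1$. Choose $N$ in Proposition~\ref{prop:recip} so divisible that $y(\ell P)/y(P)\in\Q_p^{\times2}$ for all $p\in S$ and $\ell\equiv1\bmod N$. Let $\theta\in\R$ represent $t(P)$. By Proposition~\ref{prop:DHK}, Lemma~\ref{lem:exp} and Weyl's criterion, $\ell\theta$ is equidistributed modulo $2$ as $\ell$ runs over these primes. For a positive proportion of them it is so close to $\theta$ that $y(\ell P)>0$ and $\sigma(\ell P)=1$.

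For such $\ell$ the Hilbert symbol $(-1,y(\ell P))_v$ is trivial on $S\cup\{\infty\}$. As $\sigma(\ell P)=1$, it is non-trivial at an even number of primes of the denominator. By the product formula the same holds for the numerator. If both numbers are zero, then $y(\ell P)$ is a sum of two squares.
\end{proof}

A bound $o(B/\log B)$ in Theorem~\ref{thm:y} would thus force the second alternative for almost all of these $\ell$. For $y^2=f(x)$ with $f$ irreducible, this is the kind of statement that appears out of reach even for the Mersenne numbers $2^\ell-1$.

\end{document}
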